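\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\irn}{\int_{\mathbb{R}^N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\title{Multiple nodal solutions to a zero mass scalar field equation\\ via Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Clapp and Culebro on the equation
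\[
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}_0(\Omega),
\]
with a vanishing potential and a double-power nonlinearity. It provides any prescribed number of sign-changing solutions in an exterior domain $\Omega$ whose symmetry group has large enough, possibly finite, orbits. We iterate the map $u\mapsto(-\Delta+V)^{-1}f(u)$, which lowers the energy by convexity, and apply the Borsuk--Ulam theorem once. No flow, deformation lemma, Nehari manifold, index theory or splitting lemma is needed, and the constants we obtain are no larger than the original ones.
\end{abstract}

\section{Introduction}

The subject of this note is the number of sign-changing solutions of
\begin{equation}\label{eq:problem}
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}_0(\Omega).
\end{equation}
Here $\Omega\subset\rn$, $N\geq3$, is either a bounded domain or an exterior domain, that is, one whose complement is bounded or empty. We write $2^*:=\frac{2N}{N-2}$ and denote the norm of $L^t(\rn)$ by $|\cdot|_t$. The Hilbert space $D^{1,2}(\rn)$ consists of those $u\in L^{2^*}(\rn)$ with $\|u\|:=|\nabla u|_2<\infty$, and $D^{1,2}_0(\Omega)$ is the closed subspace generated by $\cC_c^\infty(\Omega)$.

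The nonlinearity will be supercritical at zero and subcritical at infinity. For such $f$, Berestycki and Lions \cite{bl} found a ground state of the limit problem
\begin{equation}\label{eq:limit}
-\Delta w=f(w),\qquad w\in D^{1,2}(\rn).
\end{equation}
Its energy, the least among all nontrivial solutions of \eqref{eq:limit}, is denoted by $c_\infty\in(0,\infty)$. Positive solutions were later obtained in exterior domains by Benci and Micheletti \cite{bm} and by Khatib and Maia \cite{km}, and for decaying potentials by Clapp and Maia \cite{cm}. Nodal solutions in $\rn$ were constructed with the help of an involution by Ghimenti and Micheletti \cite{gm} and by Mederski \cite{m}.

Clapp and Culebro \cite{cc} proved multiplicity of nodal solutions for symmetry groups that may have finite orbits, in which case compactness is available only below a certain energy. Our purpose is to give a simpler proof of their results. The hypotheses are the following, where $F(s):=\int_0^sf$, $u^+:=\max\{u,0\}$, $u^-:=\min\{u,0\}$, and $S$ is the largest constant such that $S|u|_{2^*}^2\leq\|u\|^2$ on $D^{1,2}(\rn)$.

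\begin{itemize}
\item[$(V_1)$] $V\in L^{N/2}(\rn)\cap L^r(\rn)$ with $r>N/2$, and $|V^-|_{N/2}<S$.
\item[$(f_1)$] $f\in\cC^1(\R)$, and $|F(s)|$, $|f(s)s|$ and $|f'(s)s^2|$ are bounded by $A_1\min\{|s|^p,|s|^q\}$ on $\R$, for some constants $A_1>0$ and $2<p<2^*<q$.
\item[$(f_2)$] For some $\theta>2$, one has $0<\theta F(s)\leq f(s)s<f'(s)s^2$ whenever $s\neq0$.
\item[$(f_3)$] $f$ is odd.
\end{itemize}
The energy of a function $u\in D^{1,2}(\rn)$ is
\[
I_V(u):=\frac12\irn(|\nabla u|^2+Vu^2)-\irn F(u).
\]
For a closed subgroup $G$ of $O(N)$, let $\#Gx$ be the number of points in the orbit $Gx:=\{gx:g\in G\}$. A set or a function is called $G$-invariant if every $g\in G$ leaves it unchanged. The open ball with center $y$ and radius $R$ is $B_R(y)$, and $B_R:=B_R(0)$.

\begin{theorem}\label{thm:main1}
Assume $(V_1)$ and $(f_1)$--$(f_3)$, and let $\Omega$ and $V$ be invariant under a closed subgroup $G$ of $O(N)$. Suppose that $\Omega$ is bounded, or that it is an exterior domain and $\#Gx=\infty$ for all $x\neq0$. Then the least energy of a nontrivial $G$-invariant solution of \eqref{eq:problem} is attained by a positive solution, and infinitely many $G$-invariant solutions change sign.
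\end{theorem}

The main result allows finite orbits.

\begin{theorem}\label{thm:main2}
Fix $V$ and $f$ satisfying $(V_1)$ and $(f_1)$--$(f_3)$. For each $R>0$ there are numbers $0<\ell_1<\ell_2<\cdots$ for which the following is true. Let $\Omega$ be any domain with $\rn\smallsetminus\Omega\subset B_R$, and let $G$ be any closed subgroup of $O(N)$ that leaves $\Omega$ and $V$ invariant and satisfies
\[
\min_{x\neq0}\#Gx>\ell_m.
\]
Then \eqref{eq:problem} has $m$ distinct pairs $\pm u_1,\ldots,\pm u_m$ of $G$-invariant solutions with
\[
I_V(u_j)\leq\ell_jc_\infty,\qquad j=1,\ldots,m.
\]
The function $u_1$ is positive and minimizes the energy among the nontrivial $G$-invariant solutions, while $u_2,\ldots,u_m$ change sign.
\end{theorem}

These are Theorems 1.1 and 1.3 of \cite{cc}. The latter is stated there for a radial $V$, which is invariant under every $G$. Our numbers $\ell_m$, given by \eqref{eq:ell}, do not exceed those constructed in \cite{cc}. Groups to which the theorem applies exist for every $m$ when $N\geq4$; see \cite[Examples 1.4]{cc}.

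The proof in \cite{cc} follows the scheme of \cite{cp,cw}. It shows that neighborhoods of the positive and negative cones are strictly invariant under the gradient flow, counts nodal solutions by a relative genus, and estimates that genus through the topology of the Nehari manifold. We work instead with the iterates of
\[
Q(u):=(-\Delta+V)^{-1}f(u).
\]
Consider the domain of attraction of $0$ under $Q$, intersect it with an $m$-dimensional subspace of low energy, and let $\Sigma$ be the boundary of this intersection. Every trajectory starting on $\Sigma$ accumulates at a nontrivial solution. If there are only $n$ pairs of nodal solutions of low energy, we sort the points of $\Sigma$ according to the solutions that their trajectories approach. This gives an odd map $\Sigma\to\R^{n+1}\smallsetminus\{0\}$, with one coordinate for each nodal pair and a single coordinate for all solutions of constant sign. Hence $n\geq m-1$.

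Several ingredients of this argument are known. That $Q$ lowers the energy is the descent inequality of difference-of-convex programming \cite{pl}; a similar inequality is used for the numerical solution of semilinear problems in \cite{ahw}. Rudyak and Schlenk \cite{rs} developed a Lusternik--Schnirelmann theory in which a map takes the place of the flow. The estimate for $Q(u)^-$ is the one behind the flow invariance in \cite{blw,cp,cc}. Boundaries of domains of attraction were used by Liu and Sun \cite{ls} for descending flows, and were combined with the genus by Wei and Weth \cite{ww} for a parabolic flow. The closest argument we know of is that of De Marchis, Ianni and Pacella \cite[Section 3]{dip}, who obtain one nodal solution from the heat flow and a two-dimensional subspace. What we add is the observation that $Q$ itself can replace the flow here, together with a direct count of the nodal solutions, based on Lemma \ref{lem:separation}.

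The compactness proof is also shorter. In \cite{cc} a Palais--Smale sequence is decomposed by means of Brezis--Lieb type identities and a lemma on isotropy subgroups. We reach the same threshold by applying Fatou's lemma to a nonnegative energy density on disjoint balls.

Apart from basic facts on Lebesgue and Sobolev spaces, and the existence of the number $c_\infty$, the proofs rely only on the Borsuk--Ulam theorem and the strong maximum principle. Both are stated where they are used.

Section \ref{sec:compactness} deals with compactness, Section \ref{sec:iteration} with the iteration, and Section \ref{sec:proofs} derives Theorems \ref{thm:main1} and \ref{thm:main2}.

\section{A threshold for compactness}\label{sec:compactness}

In this section and the next, $(V_1)$ and $(f_1)$--$(f_3)$ are in force, and $\Omega$ and $V$ are invariant under a closed subgroup $G$ of $O(N)$. Let $X$ be the closed subspace of $G$-invariant functions in $D^{1,2}_0(\Omega)$. By $(V_1)$ and the inequalities of H\"older and Sobolev,
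\[
\langle u,v\rangle_V:=\irn(\nabla u\cdot\nabla v+Vuv)
\]
is a scalar product on $D^{1,2}(\rn)$ whose norm $\|\cdot\|_V$ is equivalent to $\|\cdot\|$, and
\begin{equation}\label{eq:sobolev}
\|u\|_V^2\geq S_V|u|_{2^*}^2,\qquad\text{where } S_V:=S-|V^-|_{N/2}>0.
\end{equation}
From $(f_1)$ and $(f_2)$ we get, for $s\neq0$,
\begin{equation}\label{eq:growth}
0<F(s)\leq A_1|s|^{2^*},\qquad|f(s)|\leq A_1|s|^{2^*-1},\qquad H(s):=\tfrac12f(s)s-F(s)>0.
\end{equation}
Thus $I_V$ is continuous, and so is $u\mapsto f(u)$ as a map from $L^{2^*}(\rn)$ to its dual. The identity
\begin{equation}\label{eq:Q}
\langle Qu,v\rangle_V=\irn f(u)v\qquad\text{for all }v\in D^{1,2}_0(\Omega)
\end{equation}
therefore defines a continuous odd map $Q$ of $D^{1,2}_0(\Omega)$ into itself, whose fixed points are the solutions of \eqref{eq:problem}. Since \eqref{eq:Q} determines $Qu$ uniquely, $Q$ commutes with the action of $G$, so $Q(X)\subset X$. Note also that
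\begin{equation}\label{eq:H}
I_V(u)=\irn H(u)+\frac12\langle u-Qu,u\rangle_V.
\end{equation}

By a \emph{Palais--Smale sequence} at the level $c\in\R$ we mean a sequence $(u_k)$ in $X$ with $I_V(u_k)\to c$ and $\|u_k-Qu_k\|_V\to0$. Set
\[
c^*:=\begin{cases}\infty&\text{if $\Omega$ is bounded},\\
\big(\min_{x\neq0}\#Gx\big)\,c_\infty&\text{if $\Omega$ is an exterior domain}.\end{cases}
\]
This section contains a direct proof of the following statement, which is \cite[Theorem 2.2]{cc}.

\begin{theorem}\label{thm:compactness}
Every Palais--Smale sequence at a level $c<c^*$ has a subsequence that converges in $X$. The limit is a solution of \eqref{eq:problem} with energy $c$.
\end{theorem}

We need a variant of the vanishing lemma of Lions \cite{l}; compare \cite[Lemma 3.5]{cm}. We prove it by comparing a function with its local averages, a familiar device used, for instance, in \cite{le}.

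\begin{lemma}\label{lem:vanishing}
Let $(u_k)$ and $(v_k)$ be bounded in $D^{1,2}(\rn)$. If $\mu_k:=\sup_{y\in\rn}\int_{B_1(y)}|v_k|\to0$, then $\irn|f(u_k)v_k|\to0$.
\end{lemma}

\begin{proof}
Let $\eps>0$. By $(f_1)$ there is $\delta\in(0,1)$ such that $|f(s)|\leq\eps|s|^{2^*-1}$ unless $\delta\leq|s|\leq1/\delta$. The sets $E_k:=\{\delta\leq|u_k|\leq1/\delta\}$ have uniformly bounded measure, because $(u_k)$ is bounded in $L^{2^*}(\rn)$, and
\[
\irn|f(u_k)v_k|\leq\eps|u_k|_{2^*}^{2^*-1}|v_k|_{2^*}+\max_{|s|\leq1/\delta}|f(s)|\int_{E_k}|v_k|.
\]
So it suffices to show that $\int_{E_k}|v_k|\to0$. Let $h\in(0,1)$. Integrate the inequality $|v_k(x)|\leq|v_k(x+z)-v_k(x)|+|v_k(x+z)|$ over $x\in E_k$ and average over $z\in B_h$. As $|v_k(\cdot+z)-v_k|_2\leq|z|\,|\nabla v_k|_2$, the result is
\[
\int_{E_k}|v_k|\leq h\,|E_k|^{1/2}\|v_k\|+\frac{|E_k|}{|B_h|}\,\mu_k.
\]
Now let $k\to\infty$ and then $h\to0$.
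\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
Let $(u_k)$ be such a sequence. It is bounded, since $(f_2)$ gives
\[
\Big(\frac12-\frac1\theta\Big)\|u_k\|_V^2\leq I_V(u_k)-\frac1\theta\langle u_k-Qu_k,u_k\rangle_V\leq c+o(1)+o(1)\|u_k\|_V.
\]
Hence $\irn H(u_k)\to c$ by \eqref{eq:H}, and we may assume that $u_k\rightharpoonup u$ weakly in $X$. Put $v_k:=u_k-u$. Then
\[
\|v_k\|_V^2=\langle u_k-Qu_k,v_k\rangle_V-\langle u,v_k\rangle_V+\irn f(u_k)v_k=\irn f(u_k)v_k+o(1).
\]
If $v_k\to0$ strongly, the theorem follows from the continuity of $Q$ and $I_V$. Otherwise, by Lemma \ref{lem:vanishing}, there are $\kappa>0$ and $y_k\in\rn$ such that $\int_{B_1(y_k)}|v_k|\geq\kappa$ along a subsequence. By Rellich's theorem $v_k\to0$ in $L^1_{\mathrm{loc}}(\rn)$, so $|y_k|\to\infty$. In particular, $\Omega$ is an exterior domain.

Along a further subsequence, $y_k/|y_k|$ converges to a unit vector $\xi$, and $w_k:=u_k(\cdot+y_k)$ converges to some $w$ weakly in $D^{1,2}(\rn)$, in $L^1_{\mathrm{loc}}(\rn)$ and a.e. Since $\int_{B_1(y_k)}|u|\to0$, we have $\int_{B_1}|w|\geq\kappa$. If $\vp\in\cC_c^\infty(\rn)$, then $\vp_k:=\vp(\cdot-y_k)$ is supported in $\Omega$ for large $k$, and
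\[
\irn\big(\nabla w_k\cdot\nabla\vp-f(w_k)\vp\big)=\langle u_k-Qu_k,\vp_k\rangle_V-\irn Vu_k\vp_k\to0,
\]
because the $L^{N/2}$-norm of $V$ on the support of $\vp_k$ tends to $0$. The sequence $(f(w_k))$ is bounded in $L^{2^*/(2^*-1)}(\rn)$ and converges a.e., hence weakly, to $f(w)$. So $w$ is a nontrivial solution of \eqref{eq:limit}, and its energy $\irn H(w)$ is at least $c_\infty$.

Take any $g_1,\ldots,g_n\in G$ for which the points $g_i\xi$ are distinct. For $i\neq j$,
\[
|g_iy_k-g_jy_k|=|y_k|\big(|g_i\xi-g_j\xi|+o(1)\big)\to\infty.
\]
Given $\rho>0$, the balls $B_\rho(g_iy_k)$ are thus disjoint for large $k$. As $H\geq0$ and $u_k$ is $G$-invariant, Fatou's lemma yields
\[
c=\lim_{k\to\infty}\irn H(u_k)\geq n\liminf_{k\to\infty}\int_{B_\rho}H(w_k)\geq n\int_{B_\rho}H(w).
\]
Letting $\rho\to\infty$, we get $c\geq nc_\infty$ for every positive integer $n\leq\#G\xi$. This contradicts $c<c^*$.
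\end{proof}

\section{An iteration principle for sign-changing solutions}\label{sec:iteration}

In this section we work in $X$, and a \emph{solution} is a fixed point of $Q$ in $X$. The sequence $u,Qu,Q^2u,\ldots$ is called the \emph{trajectory} of $u$.

\subsection{The trajectories of the iteration}

Define $\alpha>0$ by $A_1\alpha^{2^*-2}=S_V/2$. By \eqref{eq:sobolev} and \eqref{eq:growth},
\begin{equation}\label{eq:small}
I_V(u)\geq A_1\big(\alpha^{2^*-2}-|u|_{2^*}^{2^*-2}\big)|u|_{2^*}^2.
\end{equation}
Consider the open sets
\[
\cP:=\{u\in X:|u^-|_{2^*}<\alpha\}\qquad\text{and}\qquad\cB:=\cP\cap(-\cP).
\]

\begin{lemma}\label{lem:Q}
\begin{itemize}
\item[$(a)$] $I_V(u)-I_V(Qu)\geq\frac12\|u-Qu\|_V^2$ for every $u\in X$.
\item[$(b)$] $Q$ maps each of the sets $\cP$, $-\cP$ and $\cB$ into itself.
\item[$(c)$] $I_V\geq0$ on $\cB$.
\item[$(d)$] In any finite dimensional subspace $W$ of $X$, $I_V(w)\to-\infty$ as $\|w\|_V\to\infty$.
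\end{itemize}
\end{lemma}

\begin{proof}
$(a)$: By $(f_2)$, $F$ is convex. So $\irn\big(F(Qu)-F(u)\big)\geq\irn f(u)(Qu-u)=\langle Qu,Qu-u\rangle_V$, and
\[
I_V(u)-I_V(Qu)\geq\tfrac12\|u\|_V^2-\tfrac12\|Qu\|_V^2+\langle Qu,Qu-u\rangle_V=\tfrac12\|u-Qu\|_V^2.
\]

$(b)$: Let $u\in\cP$ and $v:=(Qu)^-$. Since $f(u)v\leq0$ wherever $u\geq0$,
\[
S_V|v|_{2^*}^2\leq\|v\|_V^2=\langle Qu,v\rangle_V=\irn f(u)v\leq A_1\irn|u^-|^{2^*-1}|v|\leq A_1\alpha^{2^*-1}|v|_{2^*}.
\]
Thus $|v|_{2^*}\leq\alpha/2$ and $Qu\in\cP$. The other two inclusions follow because $Q$ is odd.

$(c)$: Write $I_V(u)=I_V(u^+)+I_V(u^-)$ and apply \eqref{eq:small} to both terms.

$(d)$: By $(f_2)$, $F(ts)\geq t^\theta F(s)$ for $t\geq1$. Hence $I_V(tw)\leq\frac12t^2-t^\theta\irn F(w)$ if $\|w\|_V=1$ and $t\geq1$. The last integral has a positive minimum on the unit sphere of $W$, and $\theta>2$.
\end{proof}

For an open set $\cU\subset X$, let
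\[
\cA(\cU):=\{u\in X:Q^ku\in\cU\text{ for some }k\geq0\}.
\]
As $Q$ is continuous and odd, this set is open and $\cA(-\cU)=-\cA(\cU)$. Lemma \ref{lem:Q}$(b)$ implies that
\begin{equation}\label{eq:AB}
\cA(\cP)\cap\cA(-\cP)=\cA(\cB).
\end{equation}

\begin{lemma}\label{lem:boundary}
Let $W\neq\{0\}$ be a finite dimensional subspace of $X$ with $\sup_WI_V\leq d<c^*$. Then $W\cap\cA(\cB)$ is a bounded, open, symmetric neighborhood of $0$ in $W$. If $u$ lies on its boundary $\Sigma$ in $W$, then a subsequence of the trajectory of $u$ converges to a nontrivial solution with energy at most $d$.
\end{lemma}

\begin{proof}
The trajectory of a point $u\in\cA(\cB)$ eventually stays in $\cB$, where $I_V\geq0$, and the energy does not increase along it. So $I_V(Q^ku)\geq0$ for all $k\geq0$. Taking $k=0$ and using Lemma \ref{lem:Q}$(d)$, we see that $W\cap\cA(\cB)$ is bounded. It is clearly open and symmetric, and it contains $0$.

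Let $u\in\Sigma$. By continuity, $I_V(Q^ku)\geq0$ still holds for every $k$, so these numbers decrease to a limit in $[0,d]$. By Lemma \ref{lem:Q}$(a)$, $(Q^ku)$ is a Palais--Smale sequence, and Theorem \ref{thm:compactness} gives a subsequence converging to a solution. Since $\cA(\cB)$ is open, $u\notin\cA(\cB)$. The trajectory therefore avoids the neighborhood $\cB$ of $0$, and the solution is nontrivial.
\end{proof}

The next lemma says that a trajectory cannot pass close to both an isolated solution and its negative.

\begin{lemma}\label{lem:separation}
Let $v\neq0$ be a solution with $c:=I_V(v)<c^*$ which is isolated among the solutions of energy $c$. Then $v$ has an open neighborhood $\cU$ such that $\cA(\cU)\cap\cA(-\cU)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. Since $Q$ is odd, there are then $w_k\in X$ and $n_k\geq0$ with $w_k\to v$ and $Q^{n_k}w_k\to-v$. Fix a closed ball $D$ centered at $v$ that contains no other solution of energy $c$; in particular, $-v\notin D$. For large $k$ the trajectory of $w_k$ starts in $D$ and is outside $D$ at time $n_k$. So one of its first $n_k$ terms, say $z_k$, satisfies $z_k\in D$ and $Qz_k\notin D$. In the chain
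\[
I_V(w_k)\geq I_V(z_k)\geq I_V(Qz_k)\geq I_V(Q^{n_k}w_k)
\]
both ends tend to $c$. By Lemma \ref{lem:Q}$(a)$, $(z_k)$ is a Palais--Smale sequence at the level $c$. A subsequence converges to a solution of energy $c$ in $D$, which must be $v$. Along it $Qz_k\to v$, and this contradicts $Qz_k\notin D$.
\end{proof}

\subsection{A lower bound for the number of sign-changing solutions}

For $m\geq1$ define
\[
d_m:=\inf\Big\{\sup_WI_V:W\text{ is an $m$-dimensional subspace of }X\Big\}.
\]
The space $X$ is infinite dimensional: if $x_1,\ldots,x_m\in\Omega$ have distinct norms and $\eps>0$ is small, the functions $(\eps-\dist(\cdot,Gx_i))^+$ belong to $X$ and have disjoint supports. In view of Lemma \ref{lem:Q}$(d)$, every $d_m$ is finite, and $0\leq d_1\leq d_2\leq\cdots$.

We use the Borsuk--Ulam theorem in the following form \cite[Section 4]{d}: \emph{if $\cO$ is a bounded, open, symmetric neighborhood of $0$ in $\R^j$ and there is a continuous odd map $\partial\cO\to\R^l\smallsetminus\{0\}$, then $j\leq l$.}

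\begin{theorem}\label{thm:principle}
If $d_m<c^*$, there are $m$ distinct pairs of solutions $\pm u_1,\ldots,\pm u_m$ in $X$ with $I_V(u_j)\leq d_j$ for each $j$, such that $u_1$ is positive and has the least energy among the nontrivial solutions in $X$, and $u_2,\ldots,u_m$ change sign.
\end{theorem}

\begin{proof}
\emph{The positive solution.} Let $c_0$ be the infimum of the energies of the nontrivial solutions. Lemma \ref{lem:boundary}, applied to one-dimensional subspaces, shows that $c_0\leq d_1$, and \eqref{eq:H} shows that $c_0\geq0$. A nontrivial solution $u$ satisfies $S_V|u|_{2^*}^2\leq\irn f(u)u\leq A_1|u|_{2^*}^{2^*}$, whence $|u|_{2^*}\geq\alpha$. So Theorem \ref{thm:compactness}, applied to a minimizing sequence of solutions, yields a solution $u_1\neq0$ with $I_V(u_1)=c_0$.

Suppose that $u_1$ changes sign, and put $v:=u_1^+$. Testing the equation with $v$ gives $\|v\|_V^2=\irn f(v)v$, so
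\begin{equation}\label{eq:ray}
\frac{d}{dt}I_V(tv)=\irn\big(tf(v)-f(tv)\big)v.
\end{equation}
For $t>0$ this has the sign of $1-t$, because $f(s)/s$ is strictly increasing on $(0,\infty)$ by $(f_2)$. Thus $v$ maximizes $I_V$ on the line $\R v$, and
\[
d_1\leq I_V(v)=\irn H(v)<\irn H(u_1)=c_0,
\]
which is impossible. We may therefore assume that $u_1\geq0$, and then $-\Delta u_1+Vu_1\geq0$. The strong maximum principle, a consequence of the weak Harnack inequality \cite[Theorem 5.2]{t}, states that a nonnegative weak supersolution of $-\Delta+V$ in a domain, with $V\in L^r$ and $r>N/2$, is either zero or positive. Hence $u_1>0$.

\smallskip
\emph{The sign-changing solutions.} We claim that, for $2\leq j\leq m$, there are at least $j-1$ pairs of sign-changing solutions with energy at most $d_j$. The theorem follows by choosing $u_2,\ldots,u_m$ in turn, since only $j-2$ such pairs have been used when $u_j$ is chosen.

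To prove the claim we may assume that there are finitely many such pairs, say $\pm v_1,\ldots,\pm v_n$ with $n\geq0$. All functions close to $v_i$ change sign, so $v_i$ is isolated among the solutions with the same energy. Let $\cU_i$ be the neighborhood of $v_i$ given by Lemma \ref{lem:separation}, and let $\cU_0:=\cP$. The open set
\[
\cU:=\bigcup_{i=0}^n\big(\cU_i\cup(-\cU_i)\big)
\]
contains every solution with energy at most $d_j$. In fact, for some $d\in(d_j,c^*)$ it contains every solution with energy at most $d$. Otherwise there would be solutions outside $\cU$ with energies tending to $d_j$, and Theorem \ref{thm:compactness} would give a solution outside $\cU$ with energy $d_j$.

Choose a $j$-dimensional subspace $W$ with $\sup_WI_V\leq d$, let $\Sigma$ be as in Lemma \ref{lem:boundary}, and put $\Sigma_i:=\Sigma\cap\cA(\cU_i)$. By that lemma, every trajectory starting on $\Sigma$ enters $\cU$. So the relatively open sets $\pm\Sigma_0,\ldots,\pm\Sigma_n$ cover $\Sigma$. Moreover,
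\[
\Sigma_i\cap(-\Sigma_i)=\emptyset\qquad\text{for }i=0,\ldots,n.
\]
For $i\geq1$ this holds by the choice of $\cU_i$, and for $i=0$ it follows from \eqref{eq:AB}, as $\Sigma\cap\cA(\cB)=\emptyset$. In particular $\Sigma_i\neq\Sigma$, and the continuous odd function
\[
\psi_i(u):=\dist(u,\Sigma\smallsetminus\Sigma_i)-\dist(-u,\Sigma\smallsetminus\Sigma_i)
\]
is positive on $\Sigma_i$ and negative on $-\Sigma_i$. Thus $(\psi_0,\ldots,\psi_n)$ maps $\Sigma$ into $\R^{n+1}\smallsetminus\{0\}$, and the Borsuk--Ulam theorem gives $n\geq j-1$.
\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
In both cases $c^*=\infty$, so Theorem \ref{thm:principle} applies for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For $\vp\in D^{1,2}(\rn)\smallsetminus\{0\}$ let $e(\vp):=\sup_{t\in\R}I_V(t\vp)$. This number is finite by Lemma \ref{lem:Q}$(d)$, applied in $\rn$ with the trivial group. Choosing $t$ with $|t\vp|_{2^*}=\alpha/2$ in \eqref{eq:small}, we see that $e(\vp)$ is bounded below by a positive constant independent of $\vp$. Define
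\begin{equation}\label{eq:ell}
\ell_m:=\frac1{c_\infty}\inf\sum_{i=1}^me(\vp_i),
\end{equation}
where the infimum runs over all nonzero radial functions $\vp_1,\ldots,\vp_m\in D^{1,2}_0(\rn\smallsetminus\overline{B_R})$ such that $\vp_i\vp_k=0$ a.e.\ for $i\neq k$. These numbers are finite and do not depend on $\Omega$ or $G$. They satisfy $\ell_1>0$ and $\ell_{m+1}\geq\ell_m+\ell_1$, so they increase strictly.

Now let $\Omega$ and $G$ be as in the statement. Any family $\vp_1,\ldots,\vp_j$ admissible for $\ell_j$ spans a $j$-dimensional subspace of $X$, on which
\[
I_V\Big(\sum_{i=1}^jt_i\vp_i\Big)=\sum_{i=1}^jI_V(t_i\vp_i)\leq\sum_{i=1}^je(\vp_i).
\]
Hence $d_j\leq\ell_jc_\infty$ for every $j$. In particular $d_m\leq\ell_mc_\infty<c^*$, and Theorem \ref{thm:principle} provides the required solutions.
\end{proof}

The numbers used in \cite{cc} are $c_\infty^{-1}\inf\sum_{i=1}^mI_V(\omega_i)$, where the $\omega_i$ are positive radial ground states in $m$ disjoint annuli outside $B_R$. Such functions are admissible in \eqref{eq:ell}, and the computation \eqref{eq:ray} shows that $e(\omega_i)=I_V(\omega_i)$. So our $\ell_m$ are at most those of \cite{cc}, and Theorem \ref{thm:main2} also holds with the original constants.

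\end{document}
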